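\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[A short proof of vortex reconnection]{A short proof of vortex
reconnection in the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

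\begin{abstract}
We give a short proof of the theorem of Enciso, Luc\`a and
Peralta-Salas that global smooth solutions of the periodic 3D
Navier--Stokes equations, with any given initial energy, can create and
destroy vortex lines and tubes of any knot and link type between
prescribed times, in a structurally stable way. The proof needs no
realization theorem for Beltrami fields, no equidistribution of lattice
points and no stability theory for large solutions. The vortex
structures are built with cutoff functions, inserted one at a time into
a solution of the heat equation, and passed to the Navier--Stokes
equations by a small-data estimate. The only deep result we use is the
classical invariant curve theorem for twist maps.
\end{abstract}
\maketitle

\section{Introduction}

In an ideal fluid the vorticity is frozen into the flow. As long as a
solution of the Euler equations stays smooth, the motion of the
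particles carries the vortex lines and tubes present at one time onto
those present at any other. Here a \emph{vortex line} of a velocity
field~$w$ is an integral curve of $\curl w$, and a \emph{vortex tube} is
a smoothly embedded torus made of vortex lines, or a domain bounded by
such a torus.

Viscosity lifts this constraint, and the resulting changes of topology,
called vortex reconnection, are well documented in simulations and
experiments~\cite{Kida,Irvine}. The first rigorous examples are due to
Enciso, Luc\`a and Peralta-Salas~\cite{ELP}. They concern the
Navier--Stokes equations
\[
\pd_t u+(u\cdot\nabla)u-\nu\De u=-\nabla P\,,\qquad \Div u=0\,,\qquad
u(\cdot,0)=u_0
\]
on $\TT^3$, where $\TT:=\RR/2\pi\ZZ$ and $\nu>0$ is fixed. Ciampa and
Luc\`a~\cite{CL} later obtained a reconnection on~$\RR^3$, detected by
the zeros of the vorticity instead of by knotted structures; see
also~\cite{LP} for magnetohydrodynamics.

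The proof in~\cite{ELP}, which is the only one we know of the full
result, builds the initial datum out of eigenfields of the curl. To find
eigenfields with prescribed vortex tubes it combines the realization
theorem for Beltrami fields on~$\RR^3$~\cite{Acta} with a quantitative
version of the transplantation to the torus of~\cite{EPT}, which rests on
Duke's equidistribution theorem~\cite{Duke}. To follow the evolution it
uses a stability theorem with sharp dependence on the frequency, and
then solves a system of inequalities between amplitudes and
frequencies. Our purpose is to prove the same theorem without any of
these ingredients.

Let us fix $\al\in(0,1)$ and write $\BB_\rho$ for the ball of radius
$\rho<\pi$ centered at the origin, in $\RR^3$ or in~$\TT^3$. By a
\emph{configuration} we mean a nonempty finite collection of smoothly
embedded closed curves and toroidal domains in~$\BB_1$ with pairwise
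disjoint closures, knotted and linked in any way. We say that a
field~$w$ on~$\TT^3$
\begin{itemize}
\item \emph{realizes} a configuration~$\cS$ if there is a
diffeomorphism~$\Phi$ of~$\TT^3$ such that $\Phi(\cS)$ consists of vortex
lines and vortex tubes of~$w$;
\item is \emph{winding} if each of its vortex lines lifts to an
unbounded curve in~$\RR^3$.
\end{itemize}
The following is \cite[Theorem~1.1]{ELP}, with the meaning of high
frequency and of structural stability written out.

\begin{theorem}\label{T.main}
Let $0=T_0<T_1<\cdots<T_n$ and $M,K>0$, and let a configuration~$\cS_k$
be given for each odd $k\leq n$. There is a divergence-free
trigonometric polynomial~$u_0$, with $\|u_0\|_{L^2}=M$ and with no
Fourier modes of frequency $|\xi|\leq K$ (so of zero mean), whose
Navier--Stokes solution~$u$ is smooth on $\TT^3\times[0,\infty)$ and
satisfies:
\begin{enumerate}
\item[(a)] For $k$ odd, $u(\cdot,T_k)$ realizes~$\cS_k$.
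\item[(b)] For $k$ even, $u(\cdot,T_k)$ is winding.
\end{enumerate}
In particular, no homeomorphism of~$\TT^3$ takes the vortex structures
in~\textup{(a)} to vortex structures present at time $T_{k-1}$
or~$T_{k+1}$.

Moreover, there is $\eta>0$ such that every divergence-free
datum~$u_0'$ with $\|u_0'-u_0\|_{C^{4,\al}}<\eta$ has a global solution,
smooth for $t>0$, for which these statements hold with each $T_k$
replaced by any time $t_k\geq0$ with $|t_k-T_k|<\eta$.
\end{theorem}

\begin{remark}\label{R.homeo}
Here is why the assertion about homeomorphisms follows from~(b). If
$\Theta$ is a homeomorphism of~$\TT^3$, the open set $\Theta(\BB_2)$ is
simply connected, so it lifts homeomorphically to~$\RR^3$. Any curve in
the compact subset $\Theta(\overline{\BB_1})$ therefore has bounded
lifts. Hence $\Theta(\BB_1)$ contains no vortex line of a winding field,
and consequently no vortex tube.
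\end{remark}

The proof rests on the rescaling
\[
V^N(x):=N\,V(Nx)\,,\qquad N=1,2,\dots,
\]
of a trigonometric polynomial~$V$ of zero mean, which has three useful
features when $N$ is large. First, for the fields~$V$ that we will
construct, adding a fixed smooth field to~$V^N$ does not destroy its
topological features. Second, the heat flow of~$V^N$ is negligible at
any fixed positive time. Starting from~$T_n$ and going backwards, we can
therefore prescribe the topology of a solution of the heat equation at
one more time without spoiling what has been arranged at later times.
Third, $\|V^N\|_{L^2}$ grows like~$N$ while a scale-invariant norm
of~$V^N$ stays constant. Normalizing the energy to~$M$ at the end thus
produces a \emph{small} datum, for which the nonlinearity is negligible.

Several ideas are borrowed. From~\cite{ELP} we take the plan of letting
a different frequency dominate at each time, and the use of a shear
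flow, whose vortex lines are trapped by KAM tori, at the even times.
Running the heat equation backwards from a target field, in a small-data
regime, is a device of~\cite{CL}, where it is used for a single
reconnection. The small-data estimate is a variant of the theorem of Lei
and Lin~\cite{LL} with the exponential weights of~\cite{Bae,ALN}, and the
smallness of oscillating data in critical norms is
classical~\cite{Cannone}. What we add is the observation that arbitrary
trigonometric polynomials can replace the Beltrami fields, together with
the induction and the normalization just described.

In Section~\ref{S.fields} we construct fields that realize a given
configuration at all frequencies. Section~\ref{S.small} contains the
estimate for the Navier--Stokes equations. Theorem~\ref{T.main} is proved
in three steps in Section~\ref{S.proof}, and we close with some comments
in Section~\ref{S.conclusions}.

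\section{High-frequency fields with knotted vortex lines and tubes}
\label{S.fields}

In this section we find a trigonometric polynomial~$V$ such that all the
fields~$V^N$ robustly realize a given configuration. We will transform
velocities as 1-forms: if $\Psi$ is a smooth local diffeomorphism, we set
$\Psi^*w:=(D\Psi)^{\mathsf T}\,(w\circ\Psi)$. Since the exterior derivative
commutes with pullbacks,
\begin{equation}\label{pull}
\curl\Psi^*w=(\det D\Psi)\,(D\Psi)^{-1}\,(\curl w)\circ\Psi\,.
\end{equation}
Thus $\Psi$ maps vortex lines of $\Psi^*w$ to vortex lines of~$w$, up to
parametrization. The map~$\Psi$ need not preserve volume, and $w$ need
not be divergence-free.

Our models for a closed vortex line and for a vortex tube are
\begin{align*}
H&:=(x_2x_3,0,x_2)\quad\text{on }\TT\times\RR^2\,, &\curl H&=(1,x_2,-x_3)\,,\\
B&:=(\sin x_3,\cos x_3,0)\quad\text{on }\TT^2\times\RR\,, &\curl B&=B\,.
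\end{align*}
To perturb the second one we use Moser's invariant curve
theorem~\cite{Moser}, in the form given by Herman~\cite[Chapter~IV]{Herman}.
(See also~\cite{Russmann}, and~\cite{Bost} for the $C^\infty$ case.) An
embedding of an annulus $\TT\times I$ in $\TT\times\RR$ has the
\emph{intersection property} if every homotopically nontrivial simple
closed curve in the annulus meets its image.

\begin{theorem}[Invariant curve theorem]\label{T.twist}
Let $\rho/2\pi$ be a quadratic irrational, $I$ a compact interval with
$\rho$ in its interior, and $0<\beta<1$. Suppose that the embeddings
$P_j:\TT\times I\to\TT\times\RR$ have the intersection property and
converge in $C^{3,\beta}$ to the map $(\theta,y)\mapsto(\theta+y,y)$. Then
for large~$j$ the map~$P_j$ has an invariant graph $y=\psi_j(\theta)$, and
$\psi_j\to\rho$ in $C^1(\TT)$. If the maps are smooth and converge
in~$C^\infty$, the functions $\psi_j$ can be taken smooth.
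\end{theorem}

\begin{lemma}\label{L.torus}
Suppose that $\tan c$ is a quadratic irrational, and let $w_j$ be
$C^{4,\al}$ fields on a fixed neighborhood of $\TT^2\times\{c\}$ with
$\curl w_j\to B$ in $C^{3,\al}$. Then for large~$j$ the field $\curl w_j$
is tangent to a $C^1$ graph $x_3=h_j(x_1,x_2)$ over~$\TT^2$, and
$h_j\to c$ uniformly. If the fields are smooth and $\curl w_j\to B$
in~$C^\infty$, the functions $h_j$ can be taken smooth.
\end{lemma}

\begin{proof}
As $\cos c\neq0$, near $x_3=c$ the second component of $\curl w_j$ does
not vanish for large~$j$, so we can parametrize the vortex lines
by~$x_2$. For $0\leq s\leq2\pi$, let $P_j^s$ be the map that follows them
from $x_2=0$ to $x_2=s$. It is defined on a fixed thin annulus around
$x_3=c$. These maps are bounded in $C^{3,\al}$ and converge uniformly to
\[
P^s(x_1,x_3)=(x_1+s\tan x_3,\,x_3)\,.
\]
By interpolation they converge in $C^{3,\beta}$ for $\beta<\al$, uniformly
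in~$s$ (and in $C^\infty$ in the smooth case). In the coordinates
$\theta=x_1$, $y=2\pi\tan x_3$, the limit $P^{2\pi}$ is the twist map of
Theorem~\ref{T.twist}.

Let us check the intersection property. Suppose that a nontrivial simple
closed curve~$\gamma$ is disjoint from $\gamma':=P_j^{2\pi}(\gamma)$. By
approximation we may assume that $\gamma$ is smooth. The vortex lines
from $\gamma$ to~$\gamma'$ sweep out a cylinder through which $\curl w_j$
has no flux, so by Stokes' theorem $w_j$ has the same circulation along
both curves. By Stokes' theorem again, $\curl w_j$ has zero flux through
the annulus that $\gamma$ and~$\gamma'$ bound in $\{x_2=0\}$. This is
impossible, as its second component does not vanish there.

Theorem~\ref{T.twist} now gives a $P_j^{2\pi}$-invariant graph that tends
to the circle $x_3=c$ in~$C^1$. Its images under~$P_j^s$ also tend to this
circle in~$C^1$, so they are graphs $x_3=h_j(x_1,s)$. By invariance, they
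close up to form the required torus.
\end{proof}

\begin{theorem}\label{T.realize}
For any configuration~$\cS$ there are a divergence-free trigonometric
polynomial~$V$ of zero mean, an integer~$r$ and a constant $\kappa>0$
such that $V^N+g$ realizes~$\cS$ for every $N\geq1$ and every smooth
field~$g$ on~$\TT^3$ with $\|g\|_{C^r}<\kappa N$.
\end{theorem}

\begin{proof}
Let $\Gamma_i$ range over the curves of~$\cS$ and the boundaries of its
domains, and put $c:=\arctan\sqrt2$. The $\Gamma_i$ have trivial normal
bundles, so they have disjoint tubular neighborhoods in~$\BB_2$,
parametrized by maps~$\Psi_i$ defined near $\TT\times\{0\}\subset\TT\times\RR^2$
for a curve and near $\TT^2\times\{c\}\subset\TT^2\times\RR$ for a torus.
Multiply $H$ or~$B$, respectively, by a cutoff function, transport the
result with~$\Psi_i$, and sum over~$i$. This gives a smooth field~$A$,
compactly supported in~$\BB_2$, such that $\Psi_i^*A$ equals $H$ or~$B$
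near $\Psi_i^{-1}(\Gamma_i)$.

We claim that there are $r$ and $\kappa_0>0$ with the following
property: if $w$ is a smooth field on~$\BB_2$ and
\begin{equation}\label{close}
\|\curl (w-A)\|_{C^{r-1}(\BB_2)}<\kappa_0\,,
\end{equation}
then $\Phi(\cS)$ consists of vortex lines and tubes of~$w$ for some
diffeomorphism~$\Phi$ that is the identity outside a compact subset
of~$\BB_2$. It suffices to find such a~$\Phi$ for all late terms of any
sequence~$w_j$ with $\curl w_j\to\curl A$ in~$C^\infty$.

By~\eqref{pull}, $\curl\Psi_i^*w_j$ tends to $\curl H$ or to~$B$ near
$\Psi_i^{-1}(\Gamma_i)$. In the first case, the return map of $\curl H$ to
$\{x_1=0\}$ is $(x_2,x_3)\mapsto(e^{2\pi}x_2,e^{-2\pi}x_3)$. Its fixed point
persists by the implicit function theorem, so $\Psi_i^*w_j$ has a closed
vortex line that is a graph over $\TT\times\{0\}$. In the second case,
Lemma~\ref{L.torus} gives an invariant graph over $\TT^2\times\{c\}$. In
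both cases, if $p$ is the coordinate along~$\Gamma_i$ and $z$ is the
normal coordinate, centered at~$\Gamma_i$, we obtain a smooth invariant
graph $z=h(p)$ with $h$ uniformly small. For a fixed cutoff
function~$\chi$ with $\chi(0)=1$, the map
\[
(p,z)\mapsto\big(p,\,z+\chi(z)\,h(p)\big)
\]
is a diffeomorphism once $\|h\|_{C^0}\|\nabla\chi\|_{C^0}<1$, and it takes
$\Gamma_i$ to that graph. These maps, extended by the identity,
define~$\Phi$. This proves the claim.

Now regard $A$ as a field on~$\TT^3$. Truncate its Fourier series at a
high frequency, and remove the mean and the gradient part, which do not
contribute to the curl. This gives a divergence-free trigonometric
polynomial~$V$ of zero mean with
$\|\curl(V-A)\|_{C^{r-1}}<\kappa_0/2$. For $\Psi(x):=x/N$ on~$\BB_2$ we have
\[
\Psi^*(V^N+g)=V+N^{-1}g(\cdot/N)\,,
\]
and this field satisfies~\eqref{close} if $\|g\|_{C^r}<\kappa N$ with
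$\kappa$ a small multiple of~$\kappa_0$. Hence $\Psi(\Phi(\cS))$ consists of
vortex lines and tubes of $V^N+g$. Since $\Psi$ extends to a
diffeomorphism of~$\TT^3$ (radial in~$\BB_3$ and the identity outside),
the theorem follows.
\end{proof}

\section{A small-data estimate for the Navier--Stokes equations}
\label{S.small}

We next show that a solution stays quadratically close to the heat flow
of its datum, when the datum is small in the norm of~\cite{LL},
\[
\|f\|_*:=\sum_{\xi\in\ZZ^3\setminus\{0\}}\frac{|\widehat f(\xi)|}{|\xi|}\,,
\qquad f(x)=\sum_{\xi}\widehat f(\xi)\,e^{i\xi\cdot x}\,.
\]
Note that $\|f^N\|_*=\|f\|_*$ and $\|f\|_*\leq C\|f\|_{C^{4,\al}}$. The
argument is standard (compare~\cite{Bae,ALN}), but it is short enough to
be given in full. We write $u(t)$ for $u(\cdot,t)$, and constants may
depend on $\nu$ and~$\al$.

\begin{theorem}\label{T.small}
Let $u_0\in C^{4,\al}(\TT^3)$ be divergence-free and of zero mean, with
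$\|u_0\|_*\leq\nu/8$. Then the Navier--Stokes solution~$u$ with
datum~$u_0$ is global and smooth for $t>0$, and it is smooth up to $t=0$
if $u_0$ is smooth. For any $r\geq0$ and $\tau>0$,
\begin{equation}\label{late}
\|u(t)-e^{\nu t\De}u_0\|_{C^r}\leq C_{r,\tau}\,\|u_0\|_*^2
\qquad\text{for }t\geq\tau\,.
\end{equation}
Furthermore, with $C$ and $t_*>0$ depending only on an upper bound for
$\|u_0\|_{C^{4,\al}}$,
\begin{equation}\label{early}
\|u(t)-e^{\nu t\De}u_0\|_{C^{4,\al}}\leq C\sqrt t
\qquad\text{for }0\leq t\leq t_*\,.
\end{equation}
\end{theorem}

\begin{proof}
Classical solutions are unique, so it is enough to construct one. We
solve $u=e^{\nu t\De}u_0+Q(u,u)$, where
\[
Q(f,g)(t):=-\int_0^te^{\nu(t-s)\De}\,\PP\Div\big(f(s)\otimes g(s)\big)\,ds
\]
and $\PP$ is the Leray projector. We work in the Banach space~$X$ of
time-dependent fields of zero mean with norm
\[
\|f\|_X:=\sum_{\xi\neq0}\|f_\xi\|_{L^2(0,\infty)}\,,\qquad
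f_\xi(t):=e^{\nu t|\xi|/2}\,|\widehat f(\xi,t)|\,.
\]
By the Cauchy--Schwarz inequality, the functions
$F_\xi:=\sum_\zeta f_\zeta\,g_{\xi-\zeta}$ satisfy
$\sum_\xi\|F_\xi\|_{L^1}\leq\|f\|_X\|g\|_X$. Since
$t|\xi|\leq(t-s)|\xi|^2+s|\zeta|+s|\xi-\zeta|$ for $0\leq s\leq t$,
\begin{equation}\label{Q}
Q(f,g)_\xi(t)\leq\int_0^t|\xi|\,e^{-\nu(t-s)|\xi|^2/2}\,F_\xi(s)\,ds\,.
\end{equation}
The function $t\mapsto|\xi|\,e^{-\nu t|\xi|^2/2}$ has norm $\nu^{-1/2}$ in
$L^2(0,\infty)$. Using Young's inequality for the second bound, we get
\[
\|e^{\nu t\De}u_0\|_X\leq\nu^{-1/2}\|u_0\|_*\,,\qquad
\|Q(f,g)\|_X\leq\nu^{-1/2}\|f\|_X\|g\|_X\,.
\]
As $\|u_0\|_*\leq\nu/8$, the map $u\mapsto e^{\nu t\De}u_0+Q(u,u)$ is a
contraction of the ball of radius $2\nu^{-1/2}\|u_0\|_*$ in~$X$, so the
Picard iterates converge to a solution~$u$ in this ball. By~\eqref{Q},
\[
|\widehat{Q(u,u)}(\xi,t)|\leq|\xi|\,e^{-\nu t|\xi|/2}\,\|u\|_X^2
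\leq4\nu^{-1}|\xi|\,e^{-\nu t|\xi|/2}\,\|u_0\|_*^2\,.
\]
Multiplying by $|\xi|^r$ and summing over~$\xi$ gives~\eqref{late}.

For short times, recall that $C^{m,\al}$ is an algebra on which $\PP$ is
bounded, and that the gradient of the heat kernel has $L^1$ norm at most
$Ct^{-1/2}$. Therefore
\[
\|Q(f,g)(t)\|_{C^{m,\al}}\leq C_m\sqrt t\,
\sup_{s\leq t}\|f(s)\|_{C^{m,\al}}\,\sup_{s\leq t}\|g(s)\|_{C^{m,\al}}\,.
\]
If $u_0\in C^{m,\al}$, the same Picard iterates thus converge in
$C^{m,\al}$, with norms at most $2\|u_0\|_{C^{m,\al}}$, uniformly on a time
interval that depends only on $m$ and on a bound for this norm. The case
$m=4$ gives~\eqref{early}. We have also shown that all spatial
derivatives of~$u$ are bounded for $t\geq\tau$, and for $t\geq0$ if $u_0$
is smooth. Smoothness in time then follows from the equation.
\end{proof}

\section{Proof of the reconnection theorem}
\label{S.proof}

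We now prove Theorem~\ref{T.main}. We first find fields that are
robustly winding (Step~1), then solve the problem for the heat equation
at the times $T_1,\dots,T_n$ (Step~2), and finally add one more
frequency, which takes care of the initial time, the energy and the
nonlinearity at once (Step~3).

\subsubsection*{Step 1: Fields that are robustly winding}

The following is a version of the KAM confinement argument
of~\cite[Section~4]{ELP}. We regard $B$ as a field on~$\TT^3$.

\begin{lemma}\label{L.winding}
There is $\kappa>0$ such that $B^N+g$ is winding for every $N\geq1$ and
every field~$g$ on~$\TT^3$ with $\|g\|_{C^{4,\al}}<\kappa N$.
\end{lemma}

\begin{proof}
Consider the covering $\Psi:\TT^2\times\RR\to\TT^3$ given by
$\Psi(x):=(x_1,x_2,x_3/N)$, and the field
\[
w:=N^{-1}\Psi^*(B^N+g)=B+N^{-1}\Psi^*g\,.
\]
As $\Psi$ is linear and does not increase distances, $\om:=\curl w$
satisfies
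\[
\|\om-B\|_{C^{3,\al}(\TT^2\times\RR)}\leq C\kappa
\]
with $C$ independent of~$N$. By~\eqref{pull}, it is enough to show that
the integral curves of~$\om$ have unbounded lifts to~$\RR^3$.

For $m\in\ZZ$ put $c_m:=\arctan\sqrt2+m\pi/2$, so that $\tan c_m$ is
$\sqrt2$ or $-1/\sqrt2$. By Lemma~\ref{L.torus}, if $\kappa$ is small then
$\om$ has an invariant graph within distance $\pi/12$ of $\{x_3=c_m\}$.
Since $B$ is $2\pi$-periodic, the smallness required depends only on $m$
modulo~$4$, so a single~$\kappa$ works for all $m$ and~$N$.

An integral curve cannot cross these graphs. It therefore stays in a
slab $|x_3-b|\leq\pi/3$, where $b$ is the midpoint of two consecutive
numbers~$c_m$. Let $e:=(\sin b,\cos b,0)$. In this slab
$B\cdot e=\cos(x_3-b)\geq\frac12$, so $\om\cdot e\geq\frac14$ for
small~$\kappa$. Hence $x\cdot e$ tends to infinity along any lift of the
curve.
\end{proof}

\subsubsection*{Step 2: Reconnection for the heat equation}

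For $1\leq k\leq n$, let $\cC_k$ be the set of smooth fields that
realize~$\cS_k$ if $k$ is odd, and the set of smooth winding fields if
$k$ is even. Let $V_k$ be the field given by Theorem~\ref{T.realize} in
the first case and $V_k:=B$ in the second. Fix $r\geq5$ at least as large
as the finitely many integers provided by that theorem, and let $\cU_k$
be the interior of~$\cC_k$ in the space of smooth fields with the $C^r$
norm. Theorem~\ref{T.realize} and Lemma~\ref{L.winding} show that
\begin{equation}\label{dominate}
\text{for each smooth field $g$,}\qquad V_k^N+g\in\cU_k
\quad\text{for all large }N\,.
\end{equation}
On the other hand, if $V$ is a trigonometric polynomial of zero mean, the
frequencies of~$V^N$ are at least~$N$, so for $t\geq0$
\begin{equation}\label{decay}
\|e^{\nu t\De}V^N\|_{C^r}\leq C_V\,N^{r+1}e^{-\nu N^2t}\,.
\end{equation}

\begin{lemma}\label{L.heat}
There is a divergence-free trigonometric polynomial~$v$, with no modes of
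frequency $|\xi|\leq K$, such that $e^{\nu T_k\De}v\in\cU_k$ for
$1\leq k\leq n$.
\end{lemma}

\begin{proof}
The heat equation can be solved backwards on trigonometric polynomials.
Starting from $v_{n+1}:=0$, we define
\[
v_k:=v_{k+1}+e^{-\nu T_k\De}\,V_k^{N_k}\,,\qquad k=n,n-1,\dots,1\,,
\]
and we claim that $N_k>K$ can be chosen so that $e^{\nu T_j\De}v_k\in\cU_j$
for $k\leq j\leq n$. Suppose that $v_{k+1}$ has been fixed with the
corresponding property. For $j=k$,
\[
e^{\nu T_k\De}v_k=V_k^{N_k}+e^{\nu T_k\De}v_{k+1}
\]
lies in $\cU_k$ for large~$N_k$ by~\eqref{dominate}. For $j>k$,
\[
e^{\nu T_j\De}v_k=e^{\nu T_j\De}v_{k+1}+e^{\nu(T_j-T_k)\De}V_k^{N_k}\,.
\]
The first term lies in the open set~$\cU_j$, and the second tends to zero
as $N_k\to\infty$ by~\eqref{decay}. This proves the claim, and we take
$v:=v_1$.
\end{proof}

\subsubsection*{Step 3: The initial datum and the end of the proof}

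With $v$ fixed and $N>K$ a large integer, we set
\[
u_0:=\ep\,(B^N+v)\,,\qquad \ep:=\frac{M}{\|B^N+v\|_{L^2}}\,.
\]
This is a divergence-free trigonometric polynomial of norm~$M$ with no
modes of frequency $|\xi|\leq K$. As $\|B^N\|_{L^2}=(2\pi)^{3/2}N$, we have
$\ep\to0$ as $N\to\infty$. By scale invariance,
\[
\|u_0\|_*\leq L\ep\,,\qquad L:=\|B\|_*+\|v\|_*\,,
\]
where $L$ does not depend on~$N$.

We treat $u_0$ and its perturbations together. Let $u_0'$ be
divergence-free with $\|u_0'-u_0\|_{C^{4,\al}}<\eta$, where $\eta<T_1/2$
will be chosen after~$N$. We may assume that $u_0'$ has zero mean. Indeed,
if its mean is~$a$ and $\widetilde u$ is the solution with datum $u_0'-a$,
then the solution with datum~$u_0'$ is $a+\widetilde u(x-at,t)$, whose
vorticity is a translate of that of~$\widetilde u$; and subtracting~$a$ at
most doubles the distance to~$u_0$. For large~$N$ and then small~$\eta$ we
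have $\|u_0'\|_*\leq2L\ep\leq\nu/8$. Theorem~\ref{T.small} thus gives a global
solution~$u'$ with the required smoothness.

Let us first consider $1\leq k\leq n$. By Lemma~\ref{L.heat} there is
$\sigma>0$, independent of~$N$, such that $\cC_k$ contains every smooth
field within $C^r$ distance~$\sigma$ of $e^{\nu T_k\De}v$. For
$|t-T_k|<\eta$, the estimate~\eqref{late} with $\tau=T_1/2$ yields
\begin{multline*}
\|\ep^{-1}u'(t)-e^{\nu T_k\De}v\|_{C^r}\leq
4C_{r,\tau}L^2\ep+\|e^{\nu t\De}B^N\|_{C^r}\\
+\ep^{-1}\|e^{\nu t\De}(u_0'-u_0)\|_{C^r}
+\|e^{\nu t\De}v-e^{\nu T_k\De}v\|_{C^r}\,.
\end{multline*}
Using~\eqref{decay}, we fix $N$ so large that the first two terms are
less than $\sigma/4$ for all $t\geq\tau$, and so that
$\|v\|_{C^{4,\al}}<\kappa N$, with $\kappa$ as in Lemma~\ref{L.winding}. The
last two terms are then less than $\sigma/4$ for small~$\eta$, by the
smoothing of the heat flow for $t\geq\tau$ and the smoothness of~$v$. Hence
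$\ep^{-1}u'(t)\in\cC_k$. Multiplying a field by a positive constant does
not change its vortex lines, so $u'(t)\in\cC_k$.

It remains to consider $k=0$. Since $\|v\|_{C^{4,\al}}<\kappa N$,
Lemma~\ref{L.winding} shows that all fields in some
$C^{4,\al}$-neighborhood of~$u_0$ are winding. For $0\leq t<\eta$ and
small~$\eta$, \eqref{early} gives
\[
\|u'(t)-u_0\|_{C^{4,\al}}\leq C\sqrt t+\|u_0'-u_0\|_{C^{4,\al}}
+\|e^{\nu t\De}u_0-u_0\|_{C^{4,\al}}\,.
\]
As $u_0$ is smooth, the right-hand side tends to zero with~$\eta$. So
$u'(t)$ is winding if $\eta$ is small enough. Together with
Remark~\ref{R.homeo}, this completes the proof of
Theorem~\ref{T.main}.\qed

\section{Conclusions}
\label{S.conclusions}

Let us comment on what the argument uses. In~\cite{ELP} each building
block is an eigenfield of the curl, so that its evolution is explicit.
The proof of Lemma~\ref{L.heat} only requires that it can be evolved
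backwards and that it decays quickly forwards. Rescaled trigonometric
polynomials of zero mean have both properties, and since trigonometric
polynomials are dense, the topology can be prescribed with cutoff
functions. This is what removes the need for~\cite{Acta,EPT,Duke}.

The invariant curve theorem enters only through Lemma~\ref{L.torus}, and
only for the explicit shear~$B$. That lemma serves both to preserve the
knotted tubes and to trap the vortex lines at the even times. Its
finitely differentiable version is needed solely to allow perturbations
of the datum in~$C^{4,\al}$.

Finally, our data have arbitrary energy but are small in the critical
norm $\|\cdot\|_*$, as are those used to prove \cite[Theorem~1.1]{ELP}. We
have not addressed the variant in~\cite{ELP} that prescribes the Reynolds
number instead of the energy, nor the separate theorem there on the
instantaneous breakdown of a resonant tube.

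\end{document}
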